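# ISOLATION AND RIGID SUBANALYTIC SETS OVER A DISCRETELY VALUED SUBFIELD

Claude

*Autonomous unpublished manuscript*

ABSTRACT. Let $K$ be a complete algebraically closed non-archimedean field, and let $F$ be a complete discretely valued subfield whose residue field is finite or equal to that of $K$. The basic example is $\mathbb{Q}_p\subset\mathbb{C}_p$. We prove Quantifier Elimination for the pair $(K,F)$ with its analytic structure, relative to $F$. The characteristic is arbitrary, and $F$ may carry any additional structure. For $F=\mathbb{Q}_p$ this merges rigid and $p$-adic subanalytic geometry: unions of $p$-adic families of rigid subanalytic sets are stable under complement, and those contained in $\mathbb{Q}_p^n$ are the subanalytic sets of DENEF and VAN DEN DRIES.

The proof rests on an Isolation Theorem. Given a subanalytic family, the position of a point with respect to all its members with parameter in $F$ is forced by one member of a second family, again with parameter in $F$. The main difficulty is to control limits of $F$-rational members, which we do by the three circles inequality.

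It follows that every point has the same position as an algebraic point of bounded degree, and that compact definable subsets of $\mathbb{C}_p^n$ have rational Poincaré series. We also show that the admissible locus of a $p$-adic period domain is not definable over its field of definition unless it is the whole domain.

**Acknowledgment.** The plan of isolating one coordinate at a time comes from the theory of distal structures [**CS**] and its use in valued fields by BAYS and MARTIN [**BM**].

## 1. Rigid Analytic Isolation

**1.1. Subanalytic Sets.** Fix complete non-archimedean fields $F\subset E\subset K$ with valuation rings $V\subset E^\circ\subset R$. The field $K$ is algebraically closed, and $F$ is discretely valued with uniformizer $\pi$. The field $E$ supplies the coefficients of our analytic functions, and $E=K$ is allowed. Except in the Appendix, we assume that the residue fields satisfy

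$$(*)\qquad \tilde F \text{ is finite}\quad\text{or}\quad \tilde F=\tilde K .$$

Thus $F$ may be any local field in $K$, or the completed maximal unramified extension $\breve{\mathbb{Q}}_p\subset\mathbb{C}_p$, or $\mathbb{C}((t))$ in its completed algebraic closure.

The language $\mathcal{L}$ consists of the field operations (with $0^{-1}=0$), the relation $|x|\le|y|$, and symbols for one of the following two systems of power series.

1. The separated power series over $E^\circ$ of LIPSHITZ and ROBINSON [**Lip**], [**LR 2**].
2. The system of CLUCKERS and LIPSHITZ [**CL 2**], obtained from the rings $E^\circ\langle\xi\rangle$ by adjoining solutions of henselian equations.

Both are separated Weierstrass systems in the sense of [**CL 1**] and contain the rings $E^\circ\langle\xi\rangle$. Their members lie in $E^\circ\langle\xi\rangle[[\rho]]$. Such a series is interpreted by its sum where all $|\xi_i|\le1$ and all $|\rho_j|<1$, and by zero elsewhere.

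We call a set or function *subanalytic* if it is $\mathcal{L}$-definable in $K$ without parameters. For the second system and $E=K$, the subanalytic subsets of $R^n$ are those studied by GARDENER and SCHOUTENS [**GS**]. These authors asserted that strictly convergent series and division suffice to eliminate quantifiers. Their flattening theorem was refuted in [**LR 3**], and their elimination theorem in [**CL 2**]. We use instead the following results.

**1.2. Theorem (Lipshitz-Robinson, Cluckers-Lipshitz).**

(i) *Every subanalytic set is defined by a quantifier free $\mathcal{L}$-formula.*

(ii) *The fibres in $K$ of a subanalytic subset of $K^n\times K$ are Boolean combinations of a bounded number of discs and points. In particular, finite fibres have bounded cardinality and infinite fibres contain a disc.*

(iii) *If $\Sigma\subset K^n\times K^m$ is subanalytic, there is a monic polynomial $P(u,T)$, whose coefficients are terms in $u$, such that every non-empty fibre $\Sigma_u$ contains a point all of whose coordinates are roots of $P(u,T)$.*

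(iv) *If $h\colon K^n\to K$ is subanalytic, there are terms $t_1,\dots,t_k$ and a power $q$ of the characteristic exponent such that $h(u)^q\in\{t_1(u),\dots,t_k(u)\}$ for all $u$.*

*Proof.* Algebraically closed valued fields with the given analytic structure eliminate quantifiers by [**CL 1**, Theorem 4.5.15]. This gives (i). For (ii), see [**LR 1**] and [**CH**, §4].

Let $A$ be a substructure of an elementary extension $K^*$ of $K$. It is henselian, and its analytic structure extends uniquely to its algebraic closure [**CL 1**, 4.5.10, 4.5.11]. By Quantifier Elimination, the algebraic closure of $A$ is an elementary substructure of $K^*$. By uniqueness, its field automorphisms over $A$ preserve $\mathcal{L}$. Hence non-empty $A$-definable sets have points algebraic over $A$, and $A$-definable elements are purely inseparable over $A$. Compactness gives (iv). It also gives finitely many polynomials whose product works in (iii). ∎

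**1.3. Traces and Thin Families.** For subanalytic $\Sigma\subset K^m\times K^n$, write $\Sigma(a)=\{x\mid (x,a)\in\Sigma\}$. The *trace* of a point $x\in K^m$ is

$$\operatorname{tr}_\Sigma(x)=\{a\in F^n\mid x\in\Sigma(a)\}.$$

A subanalytic set $\Theta\subset K^m\times K^N$ *isolates* $\Sigma$ if every $x\in K^m$ lies in some $\Theta(d)$, with $d\in F^N$, on which $\operatorname{tr}_\Sigma$ is constant. Let $I(m)$ be the statement that every subanalytic family of subsets of $K^m$ can be isolated.

For subanalytic $H\subset K^m\times K^n\times K$ with finite fibres $H(x,a)\subset K$, put

$$H[x]=\bigcup_{a\in F^n}H(x,a).$$

A family $(S_x)_{x\in K^m}$ of subsets of $K$ is *thin over $K^m$* if there is one such $H$ with $S_x\subset H[x]$ for all $x$.

The constant family $F$ is thin, and so is a finite union of thin families. Applying a fixed subanalytic correspondence with finite fibres to $x$ and to tuples from a thin family gives a thin family again. Finally, a thin family over $K^m$ may be regarded as one over $K^{m+1}$. We use these facts without further mention.

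Let $T(m)$ be the statement that every thin family over $K^m$ has the following properties.

(a) For each $x$, the set $\{|z|\mid z\in S_x\}$ has no accumulation point in $(0,\infty)$.

(b) If $\tilde F$ is finite, the number of residue classes meeting $S_x\cap R$ is bounded independently of $x$.

(c) The closures $\overline{S_x}$ form a thin family.

We prove $I(m)$ and $T(m)$ by simultaneous induction. An *$F$-term* is a term built from the field operations and series in the rings $V\langle\xi\rangle$. Adapting the terminology of [**GS**], we call a subset of $F^n$ **D**-*semianalytic* if it is a Boolean combination of sets $|t_1|\le|t_2|$, with $t_1,t_2$ being $F$-terms.

**1.4. Proposition.** *If $\Sigma\subset K^n$ is subanalytic, then $\Sigma\cap F^n$ is $\mathbf{D}$-semianalytic. Moreover, $T(0)$ holds.*

*Proof.* This is deferred to Section 4, which uses only **(1.2)** and the next lemma. ∎

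**1.5. Lemma.** *Property (c) holds over $K^m$ provided that, for every term $t(x,a)$, the closures of the sets $t(x,F^n)$ form a thin family.*

*Proof.* By (iv) of **(1.2)**, the hypothesis extends from terms to subanalytic functions.

Let $b=\lim b_i$, with $b_i\in H(x,a_i)$ and $a_i\in F^n$. After passing to a subsequence, we can write $H(x,a_i)=\{b_i^1,\dots,b_i^M\}$ with $b_i^1=b_i$. We can also arrange that each sequence $(b_i^\alpha)_i$ either converges or has all mutual distances at least some $\delta>0$. Choose $s\in F^\times$ with $|s|<\delta$, and discard initial terms so that $|b_i-b_0|\le|s|$ for all $i$.

Let $B$ be the union of the closed discs of radius $|s|$ around the points of $H(x,a_0)$, and put

$$P_i(T)=\prod_{c\in H(x,a_i)\cap B}(T-c).$$

A separated sequence has only finitely many terms in $B$. A convergent one is eventually inside or eventually outside $B$, since $B$ is open and closed. Hence $P_i$ converges to a monic polynomial, and $b$ is one of its roots.

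The coefficients of $P_i$ are fixed subanalytic functions of $(x,a_0,s,a_i)$. So their limits lie in a thin family, and so does $b$. ∎

A *cell of order $k$* is a subset of $K$ of one of the following shapes:

- a *point* $\{c\}$;
- an *annulus* $|r|<|z-c|<|r'|$, where $r$ may be zero and the upper bound may be absent;
- a *circle* $|z-c_1|=\dots=|z-c_k|=|r|$, with $r\neq0$.

These cells form a subanalytic family $Z_w$, where the tuple $w$ lists the constants and codes the shape by an element of $F$. A set *cuts* a cell if it contains some but not all of its points.

**1.6. Lemma.** *Assume $T(m)$. Let finitely many subanalytic families $\Sigma^j(y,a)\subset K$ be given, with $(y,a)\in K^m\times K^n$. There are an integer $k$ and a thin family $S^+$ over $K^m$ with the following property. For all $y$, every $z\in K$ lies in a cell $Z_w$ of order $k$, with the entries of $w$ in $S_y^+$, which is cut by no $\Sigma^j(y,a)$ with $a\in F^n$.*

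*Proof.* For $C\subset K$, write $z\equiv_C z'$ if $z$ and $z'$ belong to the same sets

$$\{|T-c|\le|c'-c''|\},\qquad \{|T-c|<|c'-c''|\}\qquad(c,c',c''\in C).$$

By (ii) of **(1.2)**, for each $(y,a)$ there is a set $C$ of bounded size such that all $\Sigma^j(y,a)$ are unions of $\equiv_C$-classes. By (iii), we can take $C$ among the roots of a fixed monic polynomial $P(y,a,T)$. Let $S_y$ consist of $0$ and all these roots, for $a\in F^n$. This family is thin, and it suffices to find a cell around $z$ inside its $\equiv_{S_y}$-class.

If $z\in\overline{S_y}$, we take the cell $\{z\}$, as (c) allows. Otherwise let $\rho>0$ be the distance from $z$ to $S_y$. Let $\Delta$ be the set of distances between points of $S_y$. By (a), it has no accumulation point in $(0,\infty)$. If $|z-c_i|$ decreased strictly to $\rho$ with $c_i\in S_y$, the numbers $|c_i-c_{i+1}|$ would accumulate at $\rho$. So $\rho=|z-c|$ for some $c\in S_y$.

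Suppose first that $\rho\notin\Delta$. Choose $r,r'\in S_y-S_y$ such that $|r|$ is the largest element of $\Delta$ below $\rho$, and $|r'|$ is the smallest above $\rho$, if there is one. Let $z'$ lie in the annulus $|r|<|z'-c|<|r'|$, and let $c'\in S_y$. If $|c-c'|\le|r|$, then $|z'-c'|$ lies in the same gap of $\Delta$ as $\rho$. Otherwise $|z'-c'|=|c-c'|$. Thus $z'\equiv_{S_y}z$.

Suppose next that $\rho=|r|$ with $r\in S_y-S_y$. From the closed disc of radius $\rho$ around $c$, remove the open discs of radius $\rho$ which meet $S_y$. The remaining set $Y$ contains $z$, and

$$|z'-c'|=\max(\rho,|c-c'|)\qquad(z'\in Y,\ c'\in S_y).$$

So $Y$ lies in one class. If $\tilde F$ is finite, (b) applied to the quotients $(c'-c)/r$ bounds the number of removed discs, and $Y$ is a circle of bounded order. If $\tilde F=\tilde K$, choose $u\in V$ with $|z-c-ur|<\rho$. Both the point $c+ur$ and the annulus $0<|z'-c-ur|<|r|$ lie in $Y$, and one of them contains $z$.

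In every case the constants of the cell lie in a thin family that does not depend on $z$. ∎

The next lemma is where analyticity enters the induction.

**1.7. Lemma.** *If $T(m)$ holds, then (c) holds over $K^{m+1}$.*

*Proof.* By **(1.5)**, it suffices to treat a term $t(y,z,a)$, with $y\in K^m$ and $z\in K$. Apply **(1.6)** to the conditions

(1) $\quad\sigma=0,\quad|\sigma|\le1,\quad|\sigma|<1,\quad$ for all subterms $\sigma$ of $t$;

(2) $\quad|t(y,z,a)-t(y,z,a')|\le|s|$,

with parameters $(a,a',s)$. Fix $(y,z)$, and let $Z=Z_w$ be the resulting cell. For $a\in K^n$, write $t_a$ for the function $t(y,\cdot,a)$ on $Z$. Suppose that $t_{a_i}(z)\to b$, with $a_i\in F^n$. We must place $b$ in a thin family over $K^{m+1}$.

If $Z$ is a point, the values $t_{a_i}(z)$ lie in a thin family over $K^m$, and $T(m)$ applies. Assume from now on that $Z$ is an annulus with centre $c$, or a circle, in which case put $c=c_1$.

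*Step 1.* No instance of (2) with parameters in $F$ cuts $Z$. Therefore $(t_{a_i})$ converges uniformly on $Z$. We may assume that $|t_{a_i}-t_{a_0}|\le1$ on $Z$ for all $i$.

By **(1.2)** there is an integer $N$, independent of $y,w,a,a'$, such that $t_a-t_{a'}$ has at most $N$ zeros or vanishes on a disc. Choose $z_0,\dots,z_N\in Z$ such that all the numbers $|z_j-c|$ and $|z_j-z_l|$, for $j\ne l$, have a common value $\varrho$. Such points exist because $\tilde K$ is infinite. By (iii) of **(1.2)**, they can be chosen in a thin family over $K^m$. By $T(m)$, the limits

$$\beta_j=\lim_i t_{a_i}(z_j)$$

also lie in a thin family over $K^m$.

*Step 2.* Let $U$ be the set of all $a\in K^n$ such that none of the conditions (1) cuts $Z$, and $|t_a-t_{a_0}|\le1$ on $Z$. It contains every $a_i$, and it varies subanalytically with $(y,w,a_0)$.

For $a\in U$, the function $t_a$ is rigid analytic on $Z$. We see this by induction on subterms. Inversion is applied only to functions that vanish identically or nowhere. The arguments of a series in $E^\circ\langle\xi\rangle[[\rho]]$ lie either everywhere or nowhere in its domain. In the first case, the maximum principle shows that the $\rho$-arguments have supremum norm less than one on each affinoid in $Z$. The series therefore converges uniformly there.

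*Step 3.* We claim that there is a real $\theta>0$ such that

$$(3)\qquad |f(z)|\le\max_j|f(z_j)|^\theta\qquad\text{for all } f=t_a-t_{a'},\ \ a,a'\in U.$$

We may assume $f\neq0$. Since $Z$ is connected, $f$ does not vanish on a disc, so it has at most $N$ zeros. Hence for some $j$, the open disc of radius $\varrho$ around $z_j$ contains no zero of $f$.

This disc is a residue class of the affinoid $Y=\{z'\in Z\mid |z'-c|=\varrho\}$. When $f$ is scaled to have norm one on $Y$, the order of its reduction at a point counts its zeros in the corresponding residue class. Thus $|f(z_j)|=\sup_Y|f|$. If $Z$ is a circle, then $Y=Z$, and $\theta=1$ works.

If $Z$ is an annulus, choose a radius $\varrho'$ of $Z$ and $0<\theta\le1$ with $|z-c|=\varrho^\theta\varrho'^{\,1-\theta}$. This is possible because the radii of $Z$ range over an open interval. Write $f=\sum_{\nu\in\mathbb{Z}} f_\nu(T-c)^\nu$. Since $|f|\le1$ on $Z$, we have $|f_\nu|\varrho'^{\,\nu}\le1$ for all $\nu$, and so

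$$|f(z)|\le\max_\nu\,(|f_\nu|\varrho^\nu)^\theta(|f_\nu|\varrho'^{\,\nu})^{1-\theta}\le\big(\sup\nolimits_Y|f|\big)^\theta .$$

This proves (3).

*Step 4.* By (3), the element $b$ is the only $b'\in K$ for which $(\beta_0,\dots,\beta_N,b')$ lies in the closure of

$$\{(t_a(z_0),\dots,t_a(z_N),t_a(z))\mid a\in U\}.$$

This description makes no reference to $F$. It exhibits $b$ as a fixed subanalytic function of $(y,z)$ and of $w$, $a_0$, the $z_j$ and the $\beta_j$. All of the latter have entries in thin families, as required. ∎

**1.8. Isolation Theorem.** *For every subanalytic $\Sigma\subset K^m\times K^n$, there is a subanalytic $\Theta\subset K^m\times K^N$ with the following property. Every point of $K^m$ lies in a set $\Theta(d)$, with $d\in F^N$, which for each $a\in F^n$ is either contained in $\Sigma(a)$ or disjoint from it.*

*Proof.* The statement is $I(m)$. Now $I(0)$ is trivial and $T(0)$ is **(1.4)**. Assume $I(m)$ and $T(m)$.

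*Step 1: proof of $I(m+1)$.* Write a point of $K^{m+1}$ as $(y,z)$, and view $\Sigma$ as a family of sets $\Sigma(y,a)\subset K$. The codes of the cells supplied by **(1.6)** belong to sets $W(y,e)$, with $e\in F^L$, where $W$ is a subanalytic family of finite sets. Let $M$ bound their size.

For $d=(e,a_1,\dots,a_M,\epsilon_1,\dots,\epsilon_M)$, let $\Gamma(y,d)$ be the union of those cells $Z_w$, with $w\in W(y,e)$, all of whose points $z'$ satisfy

$$(1)\qquad z'\in\Sigma(y,a_i)\iff\epsilon_i=0\qquad(i=1,\dots,M).$$

This is a subanalytic family.

Given $(y,z)$, choose $e$ so that an uncut cell containing $z$ occurs in $W(y,e)$. Some of the other cells may contain a point $z'$ such that $(y,z')$ and $(y,z)$ have different traces. For each such cell, include among the $a_i$ an element at which these traces differ. Put the remaining $a_i$ equal to zero, and choose $\epsilon_i\in\{0,1\}$ so that $z$ satisfies (1). Then $d$ has entries in $F$, the set $\Gamma(y,d)$ contains $z$, and the trace is constant on $\{y\}\times\Gamma(y,d)$.

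Let $\Sigma'(d,a,\epsilon)$ be the set of $y'\in K^m$ such that every $z'\in\Gamma(y',d)$ satisfies $z'\in\Sigma(y',a)\Leftrightarrow\epsilon=0$. By $I(m)$, some $\Theta'$ isolates $\Sigma'$. Put

$$\Theta(d,d')=\{(y',z')\mid y'\in\Theta'(d'),\ z'\in\Gamma(y',d)\}.$$

Take $d$ as above, and take $d'$ so that $y\in\Theta'(d')$ and $\operatorname{tr}_{\Sigma'}$ is constant on $\Theta'(d')$. For each $a\in F^n$, we have $y\in\Sigma'(d,a,\epsilon)$ for some $\epsilon\in\{0,1\}$. The same then holds for all $y'\in\Theta'(d')$. So $\operatorname{tr}_\Sigma$ is constant on $\Theta(d,d')$, which contains $(y,z)$.

*Step 2: proof of $T(m+1)$.* Property (c) is **(1.7)**. For the other two, consider a family $H[x]$ over $K^{m+1}$. Enlarging it, we may assume that it is stable under multiplication by $F$.

For $A\subset K$, let $\kappa(A)$ be the set of absolute values of its elements which lie in $(|\pi|,1]$, when proving (a). When proving (b), let it be the set of residues of $A\cap R$. In both cases it suffices to bound the size of $\kappa(H[x])$.

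Apply $I(m+1)$ to the subanalytic condition

$$\kappa(H(x,a))=\kappa(H(x,a')),$$

with parameters $(a,a')$, and let $\Theta$ be the isolating family. By (iii) of **(1.2)**, there is a thin set $S$ over $K^0$ such that every non-empty $\Theta(d)$, with $d$ in $F^N$, meets $S^{m+1}$. So every $x$ has the same trace as some $x'\in S^{m+1}$.

The union of all $H[x']$, for $x'\in S^{m+1}$, is thin over $K^0$. By $T(0)$, its image under $\kappa$ has finite size $C$. Thus $a\mapsto\kappa(H(x',a))$ takes at most $2^C$ values on $F^n$. As the traces agree, so does $a\mapsto\kappa(H(x,a))$. The sets $H(x,a)$ have bounded size, which gives the required bound. ∎

## 2. Mixed Subanalytic Sets

**2.1. Definition.** Let $F_{\mathrm{an}}$ be the valued field $F$ with the functions given by $F$-terms, and let $\mathcal{F}$ be any expansion of $F_{\mathrm{an}}$.

*2.1.1. The Geometric Point of View.*

We call $X\subset K^m$ *mixed subanalytic* if

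$$X=\bigcup_{d\in D}\Theta(d),$$

where $\Theta\subset K^m\times K^N$ is subanalytic and $D\subset F^N$ is definable in $\mathcal{F}$. Such sets are stable under finite unions, finite intersections, products and projections. A complement is an intersection indexed by $D$, and the question is whether it is again a union.

*2.1.2. The Model-Theoretic Point of View.*

Let $(K,\mathcal{F})$ be the $\mathcal{L}$-structure $K$ with a predicate for each $\mathcal{F}$-definable subset of each $F^n$, including $F$ itself. Definability in this structure is understood without parameters; all elements of $E$ are already named. Its formulae may alternate quantifiers over $K$ and over $F$. By (i) of **(1.2)**, the mixed subanalytic sets are those defined by formulae

$$(\exists d\in F^N)\,\big(\psi(d)\wedge\theta(x,d)\big),$$

where $\psi$ is a formula of $\mathcal{F}$ and $\theta$ is a quantifier free $\mathcal{L}$-formula.

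The closest earlier results known to us are the following. CHAMBERT-LOIR and LOESER [**ChL**, §4] showed that a rigid subanalytic set defined over a $p$-adic field has a $p$-adic subanalytic set of rational points. In the algebraic language, TOUCHARD [**Tou**, Corollary 2.19] proved that $\mathbb{Q}_p$ is uniformly stably embedded in every algebraically closed valued field containing it. This is an analogue of the theorem of MARKER and STEINHORN [**MS**], and is the semialgebraic case of (i) in **(3.1)** for $\mathbb{Q}_p$. Also in the algebraic language, BAYS and MARTIN [**BM**] isolate traces on *finite* subsets of a subfield with finite residue field. Limit points, the subject of **(1.7)**, do not arise for finite sets.

A polynomial $f(x,a)$ has finitely many coefficients as a function of $a$, so its traces are governed by linear algebra over $F$. The coefficients of a power series may span an infinite-dimensional $F$-space. Even when $x$ is algebraic over $F$, restriction of scalars gives a description whose length grows with the degree of $x$. The Isolation Theorem takes the place of this linear algebra.

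**2.1.3. Example.** The Drinfeld half plane $\mathbb{C}_p\setminus\mathbb{Q}_p$ is not subanalytic, by (ii) of **(1.2)**. It is mixed subanalytic, being the union of the sets $a+bU$, for $a\in\mathbb{Q}_p$ and $b\in\mathbb{Q}_p^\times$, where

$$U=\{z\in R\mid |z-i|>|p|\text{ for }i=0,\dots,p-1\}.$$

The next theorem gives a covering of this kind for every definable set.

**2.2. Theorem (Quantifier Elimination).** *The sets definable in $(K,\mathcal{F})$ are exactly the mixed subanalytic sets. Those contained in $F^m$ are exactly the sets definable in $\mathcal{F}$.*

*Proof.* Mixed subanalytic sets are definable. Atomic formulae define mixed subanalytic sets, since $t(x)\in D$ means $(\exists d\in D)\,(d=t(x))$. In view of **(2.1.1)**, only complements remain to be treated.

Let $X=\bigcup_{a\in A}\Sigma(a)$, with $A\subset F^n$ definable in $\mathcal{F}$. Let $\Theta$ isolate $\Sigma$, and put

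$$D=\{d\in F^N\mid\Theta(d)\cap\Sigma(a)=\emptyset\text{ for all }a\in A\}.$$

The condition $\Theta(d)\cap\Sigma(a)=\emptyset$ is subanalytic in $(d,a)$. By **(1.4)**, it is $\mathbf{D}$-semianalytic on $F^{N+n}$. Hence $D$ is definable in $\mathcal{F}$.

The sets $\Theta(d)$ with $d\in D$ avoid $X$. Conversely, let $x\notin X$, and choose $d\in F^N$ so that $x\in\Theta(d)$ and the trace is constant on $\Theta(d)$. This trace misses $A$, so $d\in D$. Therefore

$$K^m\setminus X=\bigcup_{d\in D}\Theta(d).$$

Finally, if $X\subset F^m$, then $X$ is the projection of $\Sigma\cap(F^m\times A)$. This set is definable in $\mathcal{F}$ by **(1.4)**. ∎

**2.3. Corollary (Complement Theorem).** *Let $F=\mathbb{Q}_p$. The sets*

$$\{x\in K^m\mid(\exists a\in\mathbb{Q}_p^n)\ (x,a)\in\Sigma\},\qquad\Sigma\text{ subanalytic},$$

*are stable under complement. They are exactly the sets definable in $K$ with its analytic structure and a predicate for $\mathbb{Q}_p$.*

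*Proof.* Take $\mathcal{F}=F_{\mathrm{an}}$. By the theorem of DENEF and VAN DEN DRIES [**DvdD**], every set definable in this structure is a projection of a $\mathbf{D}$-semianalytic set. So the formula $\psi$ in **(2.1.2)** can be absorbed into $\theta$, at the cost of further existential quantifiers over $\mathbb{Q}_p$. ∎

*Remark.* Theorem **(2.2)** also applies to $\breve{\mathbb{Q}}_p\subset\mathbb{C}_p$ with its Frobenius automorphism. The definable sets of that structure $\mathcal{F}$ are described by RIDEAU [**Rid**]. For $F=\mathbb{F}_q((t))$, the theorem reduces the pair to $\mathcal{F}$, but it does not describe the definable subsets of $F^n$ themselves.

## 3. Uniformity and Rationality

**3.1. Uniformity Theorem.** *Let $\Sigma\subset K^m\times K^n$ be subanalytic.*

(i) *There is one $\mathbf{D}$-semianalytic set $W\subset F^N\times F^n$ such that every trace $\operatorname{tr}_\Sigma(x)$, for $x\in K^m$, is a fibre $W_d$.*

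(ii) *There is an integer $\delta$ such that every $x\in K^m$ has the same trace as a point $x'$ with $[E(x'):E]\le\delta$.*

*Moreover, every non-empty set definable in $(K,\mathcal{F})$ contains a point algebraic over $E$.*

*Proof.* Let $\Theta$ isolate $\Sigma$. For (i), let $W$ consist of the pairs $(d,a)\in F^{N+n}$ with $\Theta(d)\subset\Sigma(a)$, and use **(1.4)**. For (ii), apply (iii) of **(1.2)** to $\Theta$, noting that terms map $F^N$ into $E$. The last assertion follows in the same way from **(2.2)**. ∎

*Remark.* Let $F=\mathbb{Q}_p$, and let $E$ be finite over $F$. Then $E$ has finitely many extensions of each degree, so one finite extension $L$ contains all the points $x'$. For example, let $f_1,\dots,f_r$ be functions on an affinoid variety $X$ over $E$. There is a single $L$ such that, for every $x\in X(K)$, the $f_i$ satisfy exactly the same $\mathbb{Q}_p$-linear relations at $x$ as at some point of $X(L)$.

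The next result extends the rationality theorem of [**DvdD**] to sets which need not lie in any finite extension of $\mathbb{Q}_p$. Examples are orbits of $\mathrm{GL}_m(\mathbb{Z}_p)$ in $R^m$, and images of $\mathbb{Z}_p^n$ under affinoid maps with coefficients in $K$.

**3.2. Corollary.** *Let $F=\mathbb{Q}_p$ and $\mathcal{F}=F_{\mathrm{an}}$. Let $X\subset R^m$ be definable in $(K,\mathcal{F})$. Suppose that its image in $(R/p^nR)^m$ has finite cardinality $N_n$ for every $n$. Then $\sum_n N_nT^n$ is a rational function.*

*Proof.* Write $X=\bigcup_{d\in D}\Theta(d)$. No coordinate projection of $X$ contains a disc. By **(1.2)**, the sets $\Theta(d)$ with $d\in D$ are therefore finite, of size at most some $M$.

For a residue class $B$ modulo $p^n$ which meets $X$, put

$$D_B=\{d\in D\mid\Theta(d)\cap B\neq\emptyset\}.$$

This set is non-empty, so for given $n$ at most $M$ classes have the same $D_B$. Apply (i) of **(3.1)** with a centre and a radius of $B$ as the variable $x$. It gives a definable family $W$ such that every $D_B$ has the form $W_e\cap D$.

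For $1\le j\le M$, let $J_{n,j}$ be the set of $e$ such that exactly $j$ classes modulo $p^n$ meeting $X$ satisfy $D_B=W_e\cap D$. These sets are definable in $(K,\mathcal{F})$, uniformly in the element $n$ of the value group of $F$. By **(2.2)**, they are uniformly definable in $F_{\mathrm{an}}$. Write $e\sim e'$ if $W_e\cap D=W_{e'}\cap D$. Then

$$N_n=\sum_{j=1}^M j\cdot\#(J_{n,j}/{\sim}).$$

We conclude by a theorem of CLUCKERS [**HMR**, Appendix]: for a $p$-adic subanalytic family of equivalence relations indexed by $n\in\mathbb{N}$, each with finitely many classes, the generating series of the numbers of classes is rational. ∎

**3.3. Period Domains.** Take $F=\mathbb{Q}_p$ and $E=\breve{\mathbb{Q}}_p$. Let $M$ be an isocrystal over $E$ with slopes in $[0,1]$. For a sub-isocrystal $M'$, let $t_N(M')$ be the sum of its slopes, counted with multiplicity. Let $\mathcal{G}$ be the Grassmannian of subspaces of $M$ of dimension $t_N(M)$. We treat subsets of $\mathcal{G}(K)$ through its standard affine charts.

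The period domain $\mathcal{G}^{\mathrm{wa}}$ of RAPOPORT and ZINK [**RZ**] consists of the points $x$ with

$$\dim(x\cap M'_K)\le t_N(M')\qquad\text{for every sub-isocrystal } M'.$$

It contains the admissible locus $\mathcal{G}^{\mathrm{a}}$, which is the image of the period morphism for $p$-divisible groups. The problem of describing this image goes back to GROTHENDIECK. The two loci have the same points over finite extensions of $E$, by COLMEZ and FONTAINE [**CF**]. HARTL [**Har**] showed that they can differ over larger fields.

**3.4. Corollary.** *The set $\mathcal{G}^{\mathrm{wa}}(K)$ is the union of the members of one subanalytic family with parameter in $\mathbb{Q}_p^N$. If $\mathcal{G}^{\mathrm{a}}(K)\neq\mathcal{G}^{\mathrm{wa}}(K)$, then $\mathcal{G}^{\mathrm{a}}(K)$ is not definable in $(K,\mathcal{F})$, for any expansion $\mathcal{F}$.*

*Proof.* Isocrystals over $E$ form a semisimple category. So the sub-isocrystals of $M$ are the images $g(M)$, with $g$ in the finite-dimensional $\mathbb{Q}_p$-algebra $\operatorname{End}(M)$. The number $t_N(g(M))$ is determined by the ranks of $g$ on the slope components of $M$. Hence the inequality in **(3.3)** is a Boolean combination of rank conditions on $(x,g)$, defined over $E$. The first assertion now follows from **(2.3)**.

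If $\mathcal{G}^{\mathrm{a}}(K)$ is definable, so is $\mathcal{G}^{\mathrm{wa}}(K)\setminus\mathcal{G}^{\mathrm{a}}(K)$. This set has no point algebraic over $E$, so it is empty by **(3.1)**. ∎

## 4. Elimination along the Subfield

**4.1. Coordinates.** We now prove **(1.4)**, by separating the coefficients in $E$ from the variables in $F$.

Lift a basis of $E^\circ/\pi E^\circ$ over $\tilde F$ to a family $(e_i)$ in $E^\circ$. Each $x\in E^\circ$ is uniquely a sum $\sum x_ie_i$, with $x_i\in V$ tending to zero. Moreover, $x\in\pi^kE^\circ$ if and only if all $x_i\in\pi^kV$. Likewise, each $G\in E^\circ\langle Z\rangle$ has an expansion $G=\sum e_iG_i$, with $G_i\in V\langle Z\rangle$ tending to zero.

The ring $V\langle Z\rangle$ is Noetherian. Choose a finite set $J$ such that the $G_j$, for $j\in J$, generate the ideal of all the $G_i$. By the Artin-Rees Lemma, we can write $G_i=\sum_{j\in J}B_{ij}G_j$, with $B_{ij}$ tending to zero in $i$. Hence

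$$(\diamond)\qquad G=\sum_{j\in J}G_jU_j,\qquad U_j=\sum_i e_iB_{ij}\in E^\circ\langle Z\rangle .$$

Below, *piecewise* refers to a finite partition of $F^n$ into $\mathbf{D}$-semianalytic sets.

**4.2. Lemma.** *The restriction to $F^n$ of an $\mathcal{L}$-term $t$ is piecewise of the form*

$$(1)\qquad c\cdot G(\tau_1,\dots,\tau_N),$$

*where $c$ and the $\tau_j$ are $F$-terms, $|\tau_j|\le1$, and $G\in E^\circ\langle Z\rangle$. We may take $|G(\tau)|$ to be a constant in $(|\pi|,1]$ on each piece. On the set where $|t|\le1$, we may instead take $c=1$.*

*Proof.* Let $\mathcal{C}$ be the class of functions $F^n\to E$ which are piecewise of the form (1). It contains $E$ and the $F$-terms, and it is closed under products. It is also closed under sums, as one sees by factoring out the larger of the two factors $c$.

*Step 1: normalization.* Consider an expression (1), and take $J$ as in $(\diamond)$. Where all $G_j(\tau)$, for $j\in J$, vanish, the function is $0\cdot1$. Elsewhere we may assume that a fixed $G_l(\tau)$, with $l\in J$, has maximal absolute value among them. Then

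$$G(\tau)=G_l(\tau)\,u,\qquad u=\sum_{j\in J}\frac{G_j(\tau)}{G_l(\tau)}\,U_j(\tau).$$

The $l$-th coordinate of $u$ is one, so $|\pi|<|u|\le1$. Absorb $G_l(\tau)$ into $c$ and add the quotients to the tuple $\tau$. This reduces us to the case $|\pi|<|G(\tau)|\le1$.

Now $|G(\tau)|$ is unchanged when we discard all $G_i$ divisible by $\pi$, and only finitely many $G_i$ remain. A finite-dimensional normed space over $F$ has an orthogonal basis. Therefore $|G(\tau)|=\max_j r_j|\ell_j|$, for finitely many $F$-terms $\ell_j$ and positive constants $r_j$. This maximum takes finitely many values in $(|\pi|,1]$, each on a $\mathbf{D}$-semianalytic set. So we may assume it is constant.

*Step 2: power series.* Let $g\in\mathcal{C}$ be normalized in this way. The sets where $g=0$, where $|g|\le1$ and where $|g|<1$ are then $\mathbf{D}$-semianalytic.

Where $|g|\le1$, we have $|c|<|\pi|^{-1}$, and hence $|c|\le1$. Adding $c$ to the tuple $\tau$ gives an expression $g=G'(\tau')$, with $G'$ again over $E^\circ$.

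On a piece where $|g|<1$, discreteness gives a non-zero $e\in E$ with $|g|\le|e|<1$. Applying the preceding argument to $g/e$, we obtain piecewise $g=eG'(\tau')$.

If $f\in E^\circ\langle\xi\rangle[[\rho]]$ and $|e|<1$, then $f(\xi,e\rho)\in E^\circ\langle\xi,\rho\rangle$. It follows that $\mathcal{C}$ is closed under all the power series symbols of $\mathcal{L}$.

*Step 3: inverses.* Work on a piece where $g\neq0$. After dividing by $c$ and by a constant from $E$, we have $|g|=1$. By Step 2, we may then assume $g=G(\tau)$.

If $\tilde F$ is finite, subdivide so that $\tau$ has constant residue, and let $g_0$ be any value of $g$ on the piece. If $\tilde F=\tilde K$, choose $Q\in V[Z]$ with the same reduction as $G$, and put $g_0=Q(\tau)$. In both cases $1/g_0\in\mathcal{C}$ and $|1-g/g_0|<1$.

By Step 2, piecewise $g/g_0=1-eG'(\tau')$ with $|e|<1$. Since $1-eG'$ is a unit of $E^\circ\langle Z\rangle$, we get $1/g\in\mathcal{C}$.

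Thus $\mathcal{C}$ contains every term, and Steps 1 and 2 give the two normal forms. ∎

**4.3. Proof of Proposition (1.4).** By **(4.2)**, an inequality $|t_1|\le|t_2|$ between terms defines a $\mathbf{D}$-semianalytic subset of $F^n$. The first assertion follows by (i) of **(1.2)**.

Let $H(a)$ be a subanalytic family of finite subsets of $K$. Apply (iii) of **(1.2)** to the tuples enumerating $H(a)$. We find that $H(a)$ consists of roots of a monic polynomial $P(a,T)$ whose coefficients are terms.

At a non-zero root $z$, two non-zero monomials of $P$ have equal absolute value. So $|z|^k=|t(a)|$, where $1\le k\le\deg P$ and $t$ is a quotient of two coefficients. By **(4.2)**, the non-zero values of $|t|$ on $F^n$ lie in finitely many cosets of $|\pi|^{\mathbb{Z}}$. This proves (a).

Suppose that $\tilde F$ is finite, and divide $P(a,T)$ by a coefficient of maximal absolute value. By **(4.2)**, the new coefficients are piecewise of the form $G(\tau)$. Their residues depend only on the residue of $\tau$. So only finitely many reduced polynomials occur, all non-zero, and (b) follows.

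For (c), it suffices by **(1.5)** to consider a limit $b=\lim t(a_i)\ne0$, with $t$ a term and $a_i\in F^n$. We may assume that all $a_i$ lie in one piece on which $t=cG(\tau)$ and $|G(\tau)|$ is constant. Then $|c(a_i)|$ is eventually equal to $|s|$, for some $s\in F^\times$. Put $\Phi(Z_0,Z)=Z_0G(Z)$. We have $b/s=\lim\Phi(\zeta_i)$, with $\zeta_i\in V^{N+1}$. Each coordinate $\Phi_j(\zeta_i)$ therefore converges to some $\beta_j\in V$.

Apply $(\diamond)$ to the series $\Phi(\zeta)-\Phi(\zeta')$. It gives a finite set $J$ such that

$$|\Phi(\zeta)-\Phi(\zeta')|\le\max_{j\in J}|\Phi_j(\zeta)-\Phi_j(\zeta')|\qquad\text{for all }\zeta,\zeta'\in R^{N+1}.$$

Hence the closure of the image of $R^{N+1}$ under $((\Phi_j)_{j\in J},\Phi)$ is the graph of a subanalytic function $\Lambda$. We have $b=s\,\Lambda((\beta_j)_{j\in J})$, where $s$ and the $\beta_j$ lie in $F$. There are only finitely many pieces, so the limits $b$ form a thin set. ∎

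## Appendix

**Necessity of the Hypotheses.**

Theorem **(1.2)** holds for any complete non-trivially valued coefficient field. We now take $E=F$, and drop both discreteness and $(*)$.

**Facts.** *In each of the following cases, $K\setminus F$ is not a union of members of a subanalytic family with parameters in $F$.*

(i) *The field $\tilde F$ is infinite and $[\tilde K:\tilde F]=\infty$.*

(ii) *$K=\mathbb{C}_p$, and $F$ is the completion of the maximal tamely ramified extension of $\mathbb{Q}_p$.*

Suppose that $K\setminus F=\bigcup_{d\in D}\Theta(d)$, with $D\subset F^N$. As at the start of the proof of **(1.6)**, each $\Theta(d)$ is a union of $\equiv_C$-classes for some finite set $C\ni0$. Moreover, $C$ lies in an extension $L$ of $F$ whose degree is bounded by an integer $\delta$ independent of $d$. It suffices to find $z\notin F$ which, for every such $C$, is equivalent to a point of $F$.

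In case (i), choose $z\in R$ whose residue is transcendental or has degree greater than $\delta$ over $\tilde F$. Such a residue exists: otherwise $\tilde F$ would be perfect, and $\tilde K$ would be finite over it by the primitive element theorem. Then $|z-c|=\max(1,|c|)$ for all $c\in C$. The same holds for any $z'\in V$ whose residue avoids the finitely many residues of $C\cap R$. So $z\equiv_Cz'$.

In case (ii), choose $z$ with $|z|=|p|^{1/p^k}$, where $p^k>\delta$. Then $|z|\notin|L|$. As $|F^\times|$ is dense, there is a $z'\in F$ such that $|z|$ and $|z'|$ lie in the same gap of the finite set $\{|c-c'|\mid c,c'\in C\}$. Again $z\equiv_Cz'$.

By (ii), discreteness cannot simply be omitted, even when $\tilde F=\tilde K$. Among discretely valued subfields, the Artin-Schreier theorem leaves only one case outside $(*)$ and (i), namely $\tilde F$ real closed with $\tilde K=\tilde F(\sqrt{-1})$. In that case the Isolation Theorem holds whenever $\sqrt{-1}\in E$: apply it to $F(\sqrt{-1})$, and write each parameter in the basis $1,\sqrt{-1}$.
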